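\documentclass[sort&compress]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{example}[theorem]{Example}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}

\newcommand\OC{System I\xspace}
\newcommand\OCd{System I$^\Pi$\xspace}
\newcommand\FV{\mathsf{FV}}
\newcommand\SN{\mathsf{SN}}
\newcommand\nf{\mathsf{nf}}
\newcommand\Un{\mathsf{U}}
\newcommand\Nat{\mathsf{N}}
\newcommand\Suc{\mathsf{S}}
\newcommand\Id{\mathsf{Id}}
\newcommand\lam{\mathsf{lam}}
\newcommand\app{\mathsf{app}}
\newcommand\pair{\mathsf{pair}}
\newcommand\fst{\mathsf{fst}}
\newcommand\snd{\mathsf{snd}}
\newcommand\rec{\mathsf{rec}}
\newcommand\Jel{\mathsf{J}}
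\newcommand\refl{\mathsf{refl}}
\newcommand\inn{\mathsf{in}}
\newcommand\out{\mathsf{out}}
\newcommand\re{\hookrightarrow}
\newcommand\Rc{\mathcal R}
\newcommand\Fc{\mathcal F}
\newcommand\Tc{\mathcal T}
\newcommand\interp[1]{\llbracket #1\rrbracket}
\newcommand\ov[1]{\overline{#1}}
\newcommand\rl[1]{\textup{\textsc{(#1)}}}

\begin{document}

\begin{frontmatter}

\title{Deterministic proofs\\ in a dependent type theory modulo isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \OC of D\'iaz-Caro and Dowek, a proof of a proposition is also a proof
of every isomorphic proposition. The system is simply typed and its reduction
is non-deterministic. We carry its laws, commutativity of conjunction
included, to Martin-L\"of's type theory with universes, identity types, large
elimination and $\eta$-rules. In the resulting theory computation terminates
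and has a unique result, type checking is decidable, and every closed proof
computes to an introduction. The computation compares the syntax of closed
types, and we show that such intensional behaviour cannot be avoided. In any
extension of Martin-L\"of's type theory, commutativity of conjunction gives
every type a decidable equality, and identifying all provably isomorphic types
gives excluded middle for all types.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Algebraic connectives and dependent types}

A type theory lets a proof of $P(2+2)$ serve as a proof of $P(4)$. It does not
let a proof of $A\times B$ serve as a proof of $B\times A$. D\'iaz-Caro and
Dowek have proposed to remove this difference, by making the connectives obey
algebraic laws. Their \OC~\cite{DD19} is a simply typed calculus in which the
four equations
\begin{align}
  A\times B &\equiv B\times A \label{eq:comm}\\
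  A\times(B\times C) &\equiv (A\times B)\times C\\
  A\to(B\times C) &\equiv (A\to B)\times(A\to C)\\
  (A\times B)\to C &\equiv A\to B\to C
\end{align}
hold. These generate all the isomorphisms between types built with $\times$
and $\to$~\cite{Soloviev,BDL}. Extensionality rules were added in~\cite{DD23},
and a unit type in~\cite{SSM}. Polymorphic \OC~\cite{PSI} has two more laws,
for the universal quantifier, whose dependent forms are
\begin{align}
  A\to\Pi x{:}B.C &\equiv \Pi x{:}B.(A\to C)\qquad (x\notin\FV(A))\\
  \Pi x{:}A.(B\times C) &\equiv (\Pi x{:}A.B)\times(\Pi x{:}A.C).\label{eq:last}
\end{align}
The conclusion of~\cite{DD23} raises the problem of an extension to dependent
type theory. This is the problem we address.

\subsection{Isomorphisms in type theory}

Two ways of identifying isomorphic types in dependent type theory are well
known. Univalence~\cite{HoTT} makes them propositionally equal, so a proof must
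still be transported from one type to the other. Isomorphism
reflection~\cite{Bauer} makes them judgmentally equal. It is consistent, by
the cardinal model of Bauer and Winterhalter~\cite{Bauer,Winterhalter}. But this
model chooses a bijection between each set and its cardinal, and it provides
neither a way to run proofs nor a way to check them.

We want judgmental equalities in a theory where proofs can be both run and
checked. To our knowledge, no such dependent type theory with
law~\eqref{eq:comm} has been given.

\subsection{The obstacle of commutativity}

In \OC, a projection selects a component of a pair by its type. When the two
components have the same type, either may be returned. With dependent types
this is fatal: reduction is part of conversion, so projecting the pair of $0$
and $1$ would prove $0=1$.

Let us instead annotate pairs and projections with the types of both
components, and keep the usual $\beta$-rule when the annotations agree. For
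$x:X$ and $y:Y$, commutativity gives the type $Y$ to the term
\begin{equation}\label{eq:mixed}
  \fst_{[Y\times X]}(\pair_{[X\times Y]}(x,y)).
\end{equation}
The only sensible value is $y$. But the instance $Y=X$ is an ordinary
$\beta$-redex, whose value is $x$. So the term cannot be made equal to $y$ when
$X$ and $Y$ are variables. Nor can it always be left stuck, since some of its
closed instances are natural numbers.

\subsection{\texorpdfstring{\OCd}{System I-Pi}}

Our solution, \OCd, waits until the annotations are closed. A closed type has a
normal form modulo the laws. Sorting the factors of this normal form fixes one
representation for the elements of the type. An introduction or an elimination
with a closed annotation is then unfolded into a program acting on this
representation. The $\beta$- and $\eta$-rules may be used at any time, before or
after unfolding, with the same result.

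The terms and the typing rules of \OCd are those of Martin-L\"of's type theory.
Only the conversion is enlarged. We prove that
\begin{itemize}
\item the conversion contains $\beta$, $\eta$, and
  laws~\eqref{eq:comm}--\eqref{eq:last}, for arbitrary open types
  (Theorem~\ref{thm:laws});
\item the program of every well-typed term is strongly normalizing and has a
  unique normal form (Theorem~\ref{thm:SN});
\item conversion and type checking are decidable (Theorem~\ref{thm:dec});
\item the theory has the introduction property and canonicity, and is
  consistent (Theorems~\ref{thm:intro} and~\ref{thm:canon}).
\end{itemize}
We then prove that some features of this solution are shared by every solution.
The term~\eqref{eq:mixed} yields a decision procedure for equality at every
type (Theorem~\ref{thm:deceq}). Hence any consistent, recursively enumerable
theory with commutativity and canonicity refutes function extensionality
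(Theorem~\ref{thm:funext}), and no such theory has full isomorphism reflection
(Theorem~\ref{thm:reflection}).

Several ingredients come from elsewhere. Rules that inspect closed normal forms
go back to Church's $\delta$~\cite{Church}, and P\'edrot~\cite{Pedrot} has used
such a rule to realize Church's thesis in type theory. Coercions that vanish
when two types are convertible appear in observational type theory~\cite{PT}.
Defining conversion on extracted programs follows Barras and
Bernardo~\cite{BB}. We use Girard's reducibility candidates~\cite{GLT}, with an
inductive interpretation of universes in the style of Allen~\cite{Allen}. Booij,
Escard\'o, Lumsdaine, and Shulman~\cite{BELS} derive classical principles from
other failures of parametricity.

\section{Type theory modulo isomorphisms}\label{sec:tt}

We first fix a presentation of Martin-L\"of's type theory~\cite{ML} in which
the conversion is a parameter.

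\subsection{Terms and types}

Terms are given by the following grammar, where $Q$ is $\Pi$ or $\Sigma$.
\begin{align*}
  t,u,v,a,b,A,B,P\ ={}& x \mid \Un_i \mid Qx{:}A.B \mid \lam_D\,x.t \mid \app_D(t,u)\\
  &\mid \pair_D(t,u)\mid \fst_D(t)\mid\snd_D(t)\\
  &\mid \Nat\mid 0\mid \Suc\,t\mid \rec_{x.P}(t,u,xy.v)\\
  &\mid \Id(A,a,b)\mid\refl_A(a)\mid \Jel_{A,a,b,ye.P}(t,u)\\
  D\ ={}& [Qx{:}A.B]
\end{align*}
The annotation $D$ is called a \emph{decomposition}. It records the two
components $A$ and $B$, with $x$ bound in $B$. It must be distinguished from
the type $\ov D=Qx{:}A.B$, since the laws give a type several decompositions.
When $x\notin\FV(B)$, we write $A\to B$ and $A\times B$ for $\Pi x{:}A.B$ and
$\Sigma x{:}A.B$, also inside brackets.

\begin{table}[t]
\small
\[
\frac{}{\vdash\varnothing}\qquad
\frac{\Gamma\vdash A:\Un_i}{\vdash\Gamma,x:A}\qquad
\frac{\vdash\Gamma\quad (x:A)\in\Gamma}{\Gamma\vdash x:A}\qquad
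\frac{\vdash\Gamma}{\Gamma\vdash\Un_i:\Un_{i+1}}
\]
\[
\frac{\Gamma\vdash A:\Un_i}{\Gamma\vdash A:\Un_{i+1}}\ \rl{cum}\qquad
\frac{\Gamma\vdash t:A\quad\Gamma\vdash B:\Un_i\quad A\equiv B}{\Gamma\vdash t:B}\ \rl{conv}
\]
\[
\frac{\Gamma\vdash A:\Un_i\quad\Gamma,x:A\vdash B:\Un_i}{\Gamma\vdash Qx{:}A.B:\Un_i}\ \rl{form}
\]
\[
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lam_D\,x.t:\ov D}\qquad
\frac{\Gamma\vdash t:\ov D\quad\Gamma\vdash u:A}{\Gamma\vdash\app_D(t,u):B[u/x]}
\]
\[
\frac{\Gamma\vdash t:A\quad\Gamma\vdash u:B[t/x]}{\Gamma\vdash\pair_D(t,u):\ov D}\quad
\frac{\Gamma\vdash t:\ov D}{\Gamma\vdash\fst_D(t):A}\quad
\frac{\Gamma\vdash t:\ov D}{\Gamma\vdash\snd_D(t):B[\fst_D(t)/x]}
\]
\[
\frac{\vdash\Gamma}{\Gamma\vdash\Nat:\Un_0}\qquad
\frac{\vdash\Gamma}{\Gamma\vdash 0:\Nat}\qquad
\frac{\Gamma\vdash t:\Nat}{\Gamma\vdash\Suc\,t:\Nat}
\]
\[
\frac{\begin{array}{c}\Gamma,x:\Nat\vdash P:\Un_i\qquad\Gamma\vdash t:\Nat\\
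\Gamma\vdash u:P[0/x]\qquad\Gamma,x:\Nat,y:P\vdash v:P[\Suc\,x/x]\end{array}}
{\Gamma\vdash\rec_{x.P}(t,u,xy.v):P[t/x]}
\]
\[
\frac{\Gamma\vdash A:\Un_i\quad\Gamma\vdash a:A\quad\Gamma\vdash b:A}{\Gamma\vdash\Id(A,a,b):\Un_i}\ \rl{id}\qquad
\frac{\Gamma\vdash A:\Un_i\quad\Gamma\vdash a:A}{\Gamma\vdash\refl_A(a):\Id(A,a,a)}
\]
\[
\frac{\begin{array}{c}\Gamma,y:A,e:\Id(A,a,y)\vdash P:\Un_j\\
\Gamma\vdash t:\Id(A,a,b)\qquad\Gamma\vdash u:P[a/y,\refl_A(a)/e]\end{array}}
{\Gamma\vdash\Jel_{A,a,b,ye.P}(t,u):P[b/y,t/e]}
\]
\caption{Typing rules. We have $D=[\Pi x{:}A.B]$ in the rules for $\lam$ and
$\app$, and $D=[\Sigma x{:}A.B]$ in those for $\pair$, $\fst$, and $\snd$. These
five rules also have the premises of \rl{form}. The rule for $\Jel$ also has
the premises of \rl{id}.}
\label{tab:typing}
\end{table}

The typing rules are in Table~\ref{tab:typing}. They depend on a relation
$\equiv$.

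\subsection{Conversions}

\begin{definition}[Conversion]\label{def:conv}
A conversion is a reflexive and symmetric relation $\equiv$ on terms that is
stable by substitution, is compatible with all the term constructors, and
contains the equations
\begin{gather*}
  \app_D(\lam_D\,x.t,u)\equiv t[u/x]\qquad
  \lam_D\,x.\app_D(t,x)\equiv t\quad(x\text{ fresh})\\
  \fst_D(\pair_D(t,u))\equiv t\qquad \snd_D(\pair_D(t,u))\equiv u\\
  \pair_D(\fst_D(t),\snd_D(t))\equiv t\\
  \rec_{x.P}(0,u,xy.v)\equiv u\qquad \Jel_{A,a,a,ye.P}(\refl_A(a),u)\equiv u\\
  \rec_{x.P}(\Suc\,t,u,xy.v)\equiv v[t/x,\rec_{x.P}(t,u,xy.v)/y].
\end{gather*}
\end{definition}

\begin{remark}\label{rem:struct}
For any conversion, the usual inductions on derivations give weakening,
substitution, and conversion of the types in a context. They also show that
$\Gamma\vdash t:A$ implies $\vdash\Gamma$ and $\Gamma\vdash A:\Un_i$ for some $i$.
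Let $\Gamma\vdash t\equiv u:A$ mean that $t$ and $u$ have type $A$ in $\Gamma$ and
$t\equiv u$. If $\equiv$ is transitive on typable terms, this judgment
satisfies all the rules of judgmental equality of Martin-L\"of's type theory.
For our conversion, transitivity will follow from normalization.
\end{remark}

\section{The \texorpdfstring{\OCd}{System I-Pi}}\label{sec:system}

We translate terms into an untyped language of programs. Two terms will be
convertible when their programs have a common reduct.

\subsection{Syntax of programs}

Programs are given by the grammar
\begin{align*}
  p,q,r,A,B,C\ ={}& x\mid c\mid\lambda x.p\mid p\,q\mid\langle p,q\rangle\mid\pi_1p\mid\pi_2p\\
  &\mid 0\mid\Suc\,p\mid\rec(p,q,r)\mid\refl\mid\Jel(p,q)\\
  &\mid\Un_i\mid\Nat\mid\Id(A,p,q)\mid Qx{:}A.B\mid A\wedge B\mid A\Rightarrow B\\
  &\mid\inn_D(p)\mid\out_D(p)
\end{align*}
where $D=[Qx{:}A.B]$ is now a decomposition whose components are programs. The
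constant $c$ is used only in the normalization proof. A program or a
decomposition is \emph{closed} if it has no free variable; it may contain $c$.

Programs are taken modulo $\alpha$-equivalence and modulo associativity and
commutativity of $\wedge$. So a program is $P_1\wedge\dots\wedge P_n$ for a
unique non-empty multiset of programs that are not conjunctions, called its
\emph{factors}. Equality of programs is decidable. We fix a decidable total
order $\le$ on programs.

The \emph{coercion} $\inn_D$ turns an ordinary function or pair into an element
of $\ov D$, and $\out_D$ goes back. We use the abbreviations
\begin{gather*}
  \lam_D\,x.p=\inn_D(\lambda x.p)\qquad \app_D(p,q)=\out_D(p)\,q\\
  \pair_D(p,q)=\inn_D(\langle p,q\rangle)\\
  \fst_D(p)=\pi_1\out_D(p)\qquad\snd_D(p)=\pi_2\out_D(p).
\end{gather*}
We write $\langle p_1,\dots,p_n\rangle$ for pairs nested to the right, and
$\pi^n_k$ for the corresponding projections. In particular $\langle p\rangle=p$
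and $\pi^1_1p=p$.

\subsection{Unfolding the coercions}

\begin{definition}[Unfolding]\label{def:unfold}
For a closed decomposition $D$ and a program $p$, we define programs $I_D(p)$
and $O_D(p)$. Bound variables are chosen not free in $p$.
\begin{enumerate}
\item Let $D=[A\times B]$. Let $P_1\le\dots\le P_m$ be the factors of $A$, and
  $P_{m+1}\le\dots\le P_n$ those of $B$. Let $\rho$ be the permutation with
  $P_{\rho(1)}\le\dots\le P_{\rho(n)}$ that keeps equal factors in their order.
  Put $p_k=\pi^m_k\pi_1p$ for $k\le m$, $p_k=\pi^{n-m}_{k-m}\pi_2p$ for $k>m$,
  and $q_k=\pi^n_{\rho^{-1}(k)}p$. Then
  \begin{align*}
    I_D(p)&=\langle p_{\rho(1)},\dots,p_{\rho(n)}\rangle\\
    O_D(p)&=\langle\langle q_1,\dots,q_m\rangle,\langle q_{m+1},\dots,q_n\rangle\rangle.
  \end{align*}
\item Let $D=[\Pi x{:}A.B_1\wedge B_2]$, where $x$ may or may not occur, and
  $B_1$ is the least factor of $B_1\wedge B_2$. (To compare the factors, we give
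  $x$ a fixed name.) Put $D_j=[\Pi x{:}A.B_j]$, $E=[B_1\times B_2]$, and
  $F=[\ov{D_1}\times\ov{D_2}]$. Then
  \begin{align*}
    I_D(p)&=\pair_F(\lam_{D_1}x.\fst_E(p\,x),\ \lam_{D_2}x.\snd_E(p\,x))\\
    O_D(p)&=\lambda x.\pair_E(\app_{D_1}(\fst_F(p),x),\ \app_{D_2}(\snd_F(p),x)).
  \end{align*}
\item Let $D=[A\to(B\Rightarrow C)]$. Put $E=[A\times B]$, $F=[B\to C]$, and
  $G=[(A\wedge B)\to C]$. Then
  \begin{align*}
    I_D(p)&=\lam_G\,z.\app_F(p\,\fst_E(z),\snd_E(z))\\
    O_D(p)&=\lambda x.\lam_F\,y.\app_G(p,\pair_E(x,y)).
  \end{align*}
\item Let $D=[A\to\Pi y{:}B.C]$. Put $E=[\Pi y{:}B.C]$, $F=[A\to C]$, and
  $G=[\Pi y{:}B.A\Rightarrow C]$. Then
  \begin{align*}
    I_D(p)&=\lam_G\,y.\lam_F\,x.\app_E(p\,x,y)\\
    O_D(p)&=\lambda x.\lam_E\,y.\app_F(\app_G(p,y),x).
  \end{align*}
\item In all the other cases $D$ is called \emph{plain}, and $I_D(p)=O_D(p)=p$.
\end{enumerate}
\end{definition}

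\subsection{Operational semantics}

\begin{table}[t]
\begin{align*}
  (\lambda x.p)\,q&\re p[q/x] && (\beta)\\
  \pi_j\langle p_1,p_2\rangle&\re p_j && (\pi)\\
  \text{if }x\notin\FV(p),\quad\lambda x.p\,x&\re p && (\eta)\\
  \langle\pi_1p,\pi_2p\rangle&\re p && \rl{sp}\\
  \rec(0,q,r)&\re q\\
  \rec(\Suc\,p,q,r)&\re r\,p\,\rec(p,q,r)\\
  \Jel(\refl,q)&\re q\\[1ex]
  \text{if }x\notin\FV(B),\quad\Sigma x{:}A.B&\re A\wedge B && \rl{vac}\\
  \text{if }x\notin\FV(B),\quad\Pi x{:}A.B&\re A\Rightarrow B && \rl{vac}\\
  A\Rightarrow(B\wedge C)&\re(A\Rightarrow B)\wedge(A\Rightarrow C) && \rl{dist}\\
  \Pi x{:}A.(B\wedge C)&\re(\Pi x{:}A.B)\wedge(\Pi x{:}A.C) && \rl{dist}\\
  A\Rightarrow(B\Rightarrow C)&\re(A\wedge B)\Rightarrow C && \rl{curry}\\
  \text{if }y\notin\FV(A),\quad A\Rightarrow\Pi y{:}B.C&\re\Pi y{:}B.(A\Rightarrow C) && \rl{scope}\\[1ex]
  \out_D(\inn_D(p))&\re p && \rl{cancel}\\
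  \inn_D(\out_D(p))&\re p && \rl{cancel}\\
  \text{if $D$ is closed and normal},\quad\inn_D(p)&\re I_D(p) && \rl{unfold}\\
  \text{if $D$ is closed and normal},\quad\out_D(p)&\re O_D(p) && \rl{unfold}
\end{align*}
\caption{Reduction of programs. The six rules of the second group are the
\emph{type rules}.}
\label{tab:red}
\end{table}

\begin{definition}[Reduction]
The relation $\re$ is the contextual closure of the rules of
Table~\ref{tab:red}. A step may take place in a component of a decomposition,
but a decomposition is never itself a redex. A decomposition is normal when its
two components are.
\end{definition}

The condition of \rl{unfold} concerns smaller programs, so this is a definition
by induction on size. A variable that is bound outside $D$ and occurs in $D$
prevents $D$ from being closed.

\begin{lemma}\label{lem:basic}~
\begin{enumerate}
\item The set of one-step reducts of a program is finite and computable.
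  Reduction creates no free variable, and does not make $c$ appear.
\item If $p\re p'$, then $p[q/x]\re p'[q/x]$ and $q[p/x]\re^*q[p'/x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By inspection of the rules. Their side conditions are decidable, by induction
on size. They are preserved by substitution, since substitution avoids capture
and leaves closed decompositions unchanged.
\end{proof}

\begin{lemma}\label{lem:derived}
For every decomposition $D$, and $x$ fresh in the second reduction,
\begin{gather*}
  \app_D(\lam_D\,x.p,q)\re^*p[q/x]\qquad \lam_D\,x.\app_D(p,x)\re^*p\\
  \fst_D(\pair_D(p,q))\re^*p\qquad\snd_D(\pair_D(p,q))\re^*q\\
  \pair_D(\fst_D(p),\snd_D(p))\re^*p.
\end{gather*}
\end{lemma}
\begin{proof}
Apply \rl{cancel} and then $(\beta)$ or $(\pi)$, or apply $(\eta)$ or \rl{sp} and
then \rl{cancel}.
\end{proof}

\subsection{The conversion}

\begin{definition}[\OCd]
The program $|t|$ of a term $t$ is defined by
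\begin{gather*}
  |\rec_{x.P}(t,u,xy.v)|=\rec(|t|,|u|,\lambda x.\lambda y.|v|)\\
  |\refl_A(a)|=\refl\qquad |\Jel_{A,a,b,ye.P}(t,u)|=\Jel(|t|,|u|)
\end{gather*}
and homomorphically on the other constructors and on decompositions, reading
$\lam$, $\app$, $\pair$, $\fst$, and $\snd$ as the abbreviations above. We let
$t\equiv u$ when $|t|$ and $|u|$ have a common reduct. \OCd is the system of
Table~\ref{tab:typing} with this relation.
\end{definition}

\begin{theorem}[The laws hold]\label{thm:laws}
The relation $\equiv$ is a conversion, and it contains every instance of
laws~\eqref{eq:comm}--\eqref{eq:last}.
\end{theorem}
\begin{proof}
The relation is reflexive and symmetric. It is compatible with the constructors
because the translation is compositional. It is stable by substitution by
Lemma~\ref{lem:basic}, as $|t[u/x]|=|t|[|u|/x]$. The equations of
Definition~\ref{def:conv} follow from Lemma~\ref{lem:derived} and the rules for
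$\rec$ and $\Jel$. In each law, \rl{vac} turns $\times$ and $\to$ into $\wedge$ and
$\Rightarrow$. The two sides are then equal, or related by one type rule.
\end{proof}

\begin{example}
Consider the term~\eqref{eq:mixed}. When $X$ and $Y$ are distinct variables, its
program is normal. When they are the same type, it reduces to $x$. When
$X=\Un_0$ and $Y=\Nat$, both coercions unfold. Exactly one of them exchanges the
components, and the result is $y$.
\end{example}

\section{Uniqueness of Normal Forms}\label{sec:conf}

Untyped calculi with surjective pairing are in general not
confluent~\cite{Klop}. Local confluence will be enough for us.

\begin{lemma}\label{lem:inverse}
If $D$ is closed, then $O_D(I_D(p))\re^*p$ and $I_D(O_D(p))\re^*p$.
\end{lemma}
\begin{proof}
We follow the cases of Definition~\ref{def:unfold}. In case 1, the rule $(\pi)$
cancels the two permutations, and \rl{sp} gives
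$\langle\pi^k_1r,\dots,\pi^k_kr\rangle\re^*r$ for all $k$ and $r$. In cases 2, 3,
and 4, the rule $(\beta)$ and Lemma~\ref{lem:derived} reduce $O_D(I_D(p))$ and
$I_D(O_D(p))$ respectively to
\begin{itemize}
\item $\lambda x.\pair_E(\fst_E(p\,x),\snd_E(p\,x))$ and\\
  $\pair_F(\lam_{D_1}x.\app_{D_1}(\fst_F(p),x),\lam_{D_2}x.\app_{D_2}(\snd_F(p),x))$;
\item $\lambda x.\lam_F\,y.\app_F(p\,x,y)$ and
  $\lam_G\,z.\app_G(p,\pair_E(\fst_E(z),\snd_E(z)))$;
\item $\lambda x.\lam_E\,y.\app_E(p\,x,y)$ and
  $\lam_G\,y.\lam_F\,x.\app_F(\app_G(p,y),x)$.
\end{itemize}
Each of these reduces to $p$ by Lemma~\ref{lem:derived} and $(\eta)$. Case 5 is
trivial.
\end{proof}

\begin{lemma}[Local confluence]\label{lem:local}
If $p\re q$ and $p\re r$, then $q$ and $r$ have a common reduct.
\end{lemma}
\begin{proof}
View a conjunction as one node with a multiset of factors. No left-hand side is
a conjunction, so each step takes place at a node of this tree. Steps at
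disjoint nodes commute.

Suppose that one step takes place inside the instance of a metavariable of the
other rule. This includes a step inside $B\wedge C$ in \rl{dist}, which lies in a
factor, hence in $B$ or in $C$. It also includes a step inside $D$ in
\rl{cancel}. We repeat the inner step in the other occurrence of the
metavariable, if the left-hand side has one. The outer rule then applies
again: no free variable has been created, and no step is possible in the
decomposition of \rl{unfold}. The result is a reduct of the original
right-hand side, by Lemma~\ref{lem:basic}.

The remaining overlaps are the following.
\begin{itemize}
\item The programs $(\lambda x.p\,x)\,q$, $\lambda x.(\lambda y.p)\,x$,
  $\pi_j\langle\pi_1p,\pi_2p\rangle$, and
  $\langle\pi_1\langle p,q\rangle,\pi_2\langle p,q\rangle\rangle$. The common
  reducts are $p\,q$, $\lambda y.p$, $\pi_jp$, and $\langle p,q\rangle$.
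\item Two overlapping \rl{cancel} steps. They have the same result.
\item A \rl{cancel} redex, one of whose coercions is unfolded. We unfold all
  the copies of the other coercion and apply Lemma~\ref{lem:inverse}.
\item Two \rl{dist} steps at the same node, for two splittings of a
  conjunction. We go on distributing over all the factors.
\item The program $\Pi x{:}A.(B\wedge C)$ with $x\notin\FV(B\wedge C)$. A common
  reduct is $(A\Rightarrow B)\wedge(A\Rightarrow C)$.
\item A \rl{curry} or \rl{scope} redex whose right component is a redex. The
  five cases, each with a common reduct, are
  \[
  \begin{array}{l@{\qquad}l}
    A\Rightarrow(B\Rightarrow(C\wedge C')) & ((A\wedge B)\Rightarrow C)\wedge((A\wedge B)\Rightarrow C')\\
    A\Rightarrow(B\Rightarrow(C\Rightarrow C')) & (A\wedge B\wedge C)\Rightarrow C'\\
    A\Rightarrow(B\Rightarrow\Pi y{:}C.C') & \Pi y{:}C.((A\wedge B)\Rightarrow C')\\
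    A\Rightarrow\Pi y{:}B.(C\wedge C') & (\Pi y{:}B.A\Rightarrow C)\wedge(\Pi y{:}B.A\Rightarrow C')\\
    A\Rightarrow\Pi y{:}B.C,\ y\notin\FV(C) & (A\wedge B)\Rightarrow C.
  \end{array}
  \]
  The last one uses the commutativity of $\wedge$.\qedhere
\end{itemize}
\end{proof}

Let $\SN$ be the set of strongly normalizing programs, and let $\nu(p)$ be the
length of the longest reduction from $p\in\SN$.

\begin{corollary}\label{cor:unique}
Every $p\in\SN$ has a unique normal form $\nf(p)$. Two programs in $\SN$ have a
common reduct if and only if they have the same normal form.
\end{corollary}
\begin{proof}
Apply Newman's lemma to the set of reducts of $p$.
\end{proof}

\section{Strong Normalization}\label{sec:SN}

\noindent\textbf{Road-map of the proof.} We interpret types by reducibility
candidates. Three points need care.
\begin{itemize}
\item A coercion with an open annotation is stuck, yet \rl{cancel} may later
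  release its argument. We avoid stuck coercions by putting only closed
  programs in the candidates. The constant $c$ plays the role that variables
  usually play, and it does not block unfolding (Lemma~\ref{lem:cast}).
\item Types are computed by programs, and confluence is not available in
  advance. So we interpret only strongly normalizing types, through their
  normal forms (Definition~\ref{def:interp}). For this we need the connectives
  to preserve $\SN$ (Lemma~\ref{lem:connSN}).
\item The interpretation of a type follows the shape of its normal form,
  whereas the typing rules may use any of its decompositions. The main step is
  to prove that the coercions mediate between the two (Lemma~\ref{lem:main}).
\end{itemize}

\begin{lemma}\label{lem:connSN}
If $A,B\in\SN$, then $A\wedge B$, $A\Rightarrow B$, and $Qx{:}A.B$ are in $\SN$.
\end{lemma}
\begin{proof}
Call a program \emph{compound} if it has one of these forms. We define a weight
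$w(p)\ge3$ for $p\in\SN$, by induction on $\nu(p)$ and then on size. Writing
$a=w(A)$ and $b=w(B)$, let
\[
  w(A\wedge B)=a+b+1\qquad w(A\Rightarrow B)=ab\qquad w(Qx{:}A.B)=ab+1.
\]
If $p$ is not compound, $w(p)$ is $3$ plus the largest weight of a one-step
reduct of $p$, and is $3$ if there is none. The weight respects renaming,
associativity, and commutativity.

Let $K$ be the closure of $\SN$ under the compound forms. The three formulas
extend $w$ to $K$, and $K$ is closed under reduction. A step from an element of
$K$ is of one of two kinds. It may reduce a maximal non-compound subprogram,
whose weight then decreases by definition. Or it may apply a type rule at a
node with only compound nodes above it. The weight of this node decreases too,
since for $a,b,d\ge3$ we have, in the order of Table~\ref{tab:red},
\begin{gather*}
  ab+1>a+b+1,\qquad ab+1>ab,\qquad a(b+d+1)>ab+ad+1,\\
  a(b+d+1)+1>ab+ad+3,\\
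  abd>(a+b+1)d,\qquad a(bd+1)>bad+1.
\end{gather*}
The three formulas are strictly increasing in each argument. So every step
decreases the weight of the whole program, and $K\subseteq\SN$.
\end{proof}

\subsection{Candidates}

An \emph{introduction} is a program whose head is $\lambda$, a pair, $0$, $\Suc$,
$\refl$, $\Un_i$, $\Nat$, $\Id$, $\Pi$, $\Sigma$, $\wedge$, or $\Rightarrow$. The other
programs, coercions included, are \emph{neutral}. A program is \emph{inert} if
it is closed, normal, and generated by the grammar
\[
  n\ =\ c\mid n\,q\mid\pi_jn\mid\rec(n,q,r)\mid\Jel(n,q).
\]
A closed neutral program is \emph{safe} if it is inert or is not normal.

\begin{definition}[Candidate]
A candidate is a set $\Rc$ of closed programs such that
\begin{description}
\item[(CR1)] $\Rc\subseteq\SN$, and every neutral element of $\Rc$ is safe;
\item[(CR2)] if $p\in\Rc$ and $p\re p'$, then $p'\in\Rc$;
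\item[(CR3)] if $p$ is safe and all its one-step reducts are in $\Rc$, then $p\in\Rc$.
\end{description}
A \emph{family} on $\Rc$ is a map $\Fc$ from $\Rc$ to candidates such that
$\Fc(q)$ depends only on $\nf(q)$. We put
\begin{align*}
  \Pi(\Rc,\Fc)&=\{p\mid p\,q\in\Fc(q)\text{ for all }q\in\Rc\}\\
  \Sigma(\Rc,\Fc)&=\{p\mid\pi_1p\in\Rc\text{ and }\pi_2p\in\Fc(\pi_1p)\}.
\end{align*}
A candidate is identified with the corresponding constant family.
\end{definition}

Every candidate contains $c$. If $X$ is a set of closed normal introductions,
then the following set is a candidate:
\[
  X^\sharp=\{p\in\SN\mid p\text{ is closed, and }\nf(p)\text{ is inert or belongs to }X\}.
\]

\begin{lemma}\label{lem:cand}
The sets $\Pi(\Rc,\Fc)$ and $\Sigma(\Rc,\Fc)$ are candidates.
\end{lemma}
\begin{proof}
Let $p\in\Pi(\Rc,\Fc)$. Then $p\,c\in\Fc(c)$, so $p$ is closed and in $\SN$. If $p$
is neutral and normal, so is $p\,c$. Hence $p\,c$ is inert, and so is $p$. This
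proves (CR1), and (CR2) is immediate.

For (CR3), let $p$ be safe with all its one-step reducts in $\Pi(\Rc,\Fc)$. We
show $p\,q\in\Fc(q)$ for $q\in\Rc$ by induction on $\nu(q)$. The program $p\,q$ is
safe. As $p$ is neutral, its reducts are $p'q$ with $p\re p'$, and $p\,q'$ with
$q\re q'$. They are in $\Fc(q)$, by hypothesis and by the induction hypothesis
(i.h.).

For $\Sigma(\Rc,\Fc)$, argue in the same way with $\pi_1p$ and $\pi_2p$, using
$\Fc(\pi_1p)=\Fc(\pi_1p')$ when $p\re p'$.
\end{proof}

\begin{lemma}\label{lem:intros}~
\begin{enumerate}
\item If $p[q/x]\in\Fc(q)$ for all $q\in\Rc$, then $\lambda x.p\in\Pi(\Rc,\Fc)$.
\item If $p\in\Rc$ and $q\in\Fc(p)$, then $\langle p,q\rangle\in\Sigma(\Rc,\Fc)$.
\end{enumerate}
\end{lemma}
\begin{proof}~
\begin{enumerate}
\item As $p[c/x]\in\SN$, we have $p\in\SN$ by Lemma~\ref{lem:basic}. We show
  $(\lambda x.p)\,q\in\Fc(q)$ by (CR3) and induction on $\nu(p)+\nu(q)$. A step in
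  $p$ or $q$ is handled by (CR2) and the i.h. The $\beta$-step gives $p[q/x]$. So
  does an $\eta$-step on $\lambda x.p$.
\item We show $\pi_1\langle p,q\rangle\in\Rc$ and $\pi_2\langle p,q\rangle\in\Fc(p)$ by
  (CR3) and induction on $\nu(p)+\nu(q)$. A step in $p$ or $q$ is handled by (CR2)
  and the i.h. The $\pi$-step gives $p$, respectively $q$. So does an \rl{sp}
  step on the pair. Finally, $\Fc(\pi_1\langle p,q\rangle)=\Fc(p)$.\qedhere
\end{enumerate}
\end{proof}

For a decomposition $D$ with components in $\SN$, we write $\nu(D)$ for the sum
of their values of $\nu$, and $\nf(D)$ for the result of normalizing them.

\begin{lemma}\label{lem:cast}
Let $D$ be closed, with components in $\SN$, and let $D_0=\nf(D)$. Let $\Rc$ and
$\Rc'$ be candidates such that $I_{D_0}$ maps $\Rc$ into $\Rc'$ and $O_{D_0}$ maps
$\Rc'$ into $\Rc$. Then $\inn_D$ maps $\Rc$ into $\Rc'$ and $\out_D$ maps $\Rc'$
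into $\Rc$.
\end{lemma}
\begin{proof}
Let $p\in\Rc$. The program $\inn_D(p)$ is not normal, since either $D$ reduces or
\rl{unfold} applies. So it is safe. We show by induction on $\nu(D)+\nu(p)$ that
its one-step reducts are in $\Rc'$.
\begin{itemize}
\item For a step in $D$ or in $p$, use the i.h.
\item An \rl{unfold} step gives $I_{D_0}(p)\in\Rc'$.
\item A \rl{cancel} step gives $q$, where $p=\out_D(q)$. As $p\re^*O_{D_0}(q)$, we
  have $O_{D_0}(q)\in\Rc$, and so $I_{D_0}(O_{D_0}(q))\in\Rc'$. This program reduces
  to $q$ by Lemma~\ref{lem:inverse}. Hence $q\in\Rc'$.
\end{itemize}
The proof for $\out_D$ is symmetric.
\end{proof}

\subsection{Interpretation of types}

\begin{definition}[Reducibility]\label{def:interp}
By induction on $i$, we define a relation $\rhd_i$ between closed normal programs
and candidates. For any closed program $A$, we write $A\rhd_i\Rc$ when $A\in\SN$
and $\nf(A)\rhd_i\Rc$. We let $\Tc_i$ be the set of closed programs $A$ such that
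$A\rhd_i\Rc$ for some $\Rc$. The relation $\rhd_i$ is the least one satisfying the
following clauses, in which the program in the conclusion is closed and normal.
\begin{enumerate}
\item $A\rhd_i\varnothing^\sharp$ if $A$ is inert.
\item $\Nat\rhd_i\{\Suc^k0,\ \Suc^{k+1}n\mid k\ge0,\ n\text{ inert}\}^\sharp$.
\item $\Id(A,p,q)\rhd_i\{\refl\}^\sharp$ if $p=q$, and
  $\Id(A,p,q)\rhd_i\varnothing^\sharp$ if $p\ne q$.
\item $\Un_j\rhd_i\Tc_j$ if $j<i$.
\item $A\wedge B\rhd_i\Sigma(\Rc,\Rc')$ if $A$ is the least factor of $A\wedge B$,
  $A\rhd_i\Rc$, and $B\rhd_i\Rc'$.
\item $A\Rightarrow B\rhd_i\Pi(\Rc,\Rc')$ if $A\rhd_i\Rc$ and $B\rhd_i\Rc'$.
\item $Qx{:}A.B\rhd_iQ(\Rc,\Fc)$ if $A\rhd_i\Rc$, $\Fc$ is a family on $\Rc$, and
  $B[q/x]\rhd_i\Fc(q)$ for all $q\in\Rc$.
\end{enumerate}
\end{definition}

The set $\Tc_j$ has the form $X^\sharp$, so it is a candidate, as clause 4
requires. At most one clause applies to a given normal program. So, by
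induction on derivations, $\rhd_i$ is a partial function, and it is contained in
$\rhd_{i+1}$. We write $\interp A$ for its value on $A\in\Tc_i$. The \emph{rank} of
$A$ is the ordinal height of the derivation of $\nf(A)\rhd_i\interp A$.

We shall use the following consequence of Corollary~\ref{cor:unique} without
mention: if $A\in\Tc_i$, and $B\in\SN$ is closed and has a common reduct with $A$,
then $B\in\Tc_i$ and $\interp B=\interp A$.

\begin{lemma}\label{lem:conj}
We have $A\wedge B\in\Tc_i$ if and only if $A,B\in\Tc_i$. If $A\in\Tc_i$ is normal,
with factors $P_1\le\dots\le P_n$, then $\pi^n_k$ maps $\interp A$ into
$\interp{P_k}$, and $\langle p_1,\dots,p_n\rangle\in\interp A$ whenever each
$p_k\in\interp{P_k}$.
\end{lemma}
\begin{proof}
We have $A\wedge B\in\SN$ if and only if $A,B\in\SN$, and then
$\nf(A\wedge B)=\nf(A)\wedge\nf(B)$. By clause 5, a normal program is in $\Tc_i$ if
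and only if all its factors are. The second statement follows by induction on
$n$ from clause 5 and Lemma~\ref{lem:intros}.
\end{proof}

\subsection{Decompositions}

In this subsection the level $i$ is fixed.

\begin{definition}
A closed decomposition $D=[Qx{:}A.B]$ is \emph{good} if $A\in\Tc_i$ and
$B[q/x]\in\Tc_i$ for all $q\in\interp A$. In this case $q\mapsto\interp{B[q/x]}$ is
a family, by Lemma~\ref{lem:basic}, and we put
\[
  \interp D=Q(\interp A,\ q\mapsto\interp{B[q/x]}).
\]
A good $D$ is \emph{sound} if $\ov D\in\Tc_i$, $\inn_D$ maps $\interp D$ into
$\interp{\ov D}$, and $\out_D$ maps $\interp{\ov D}$ into $\interp D$.
\end{definition}

For a sound decomposition, the introductions and eliminations behave as their
typing rules say.

\begin{lemma}\label{lem:rules}
Let $D=[Qx{:}A.B]$ be sound.
\begin{enumerate}
\item Let $Q=\Pi$. If $p[q/x]\in\interp{B[q/x]}$ for all $q\in\interp A$, then
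  $\lam_D\,x.p\in\interp{\ov D}$. If $p\in\interp{\ov D}$ and $q\in\interp A$, then
  $\app_D(p,q)\in\interp{B[q/x]}$.
\item Let $Q=\Sigma$. If $p\in\interp A$ and $q\in\interp{B[p/x]}$, then
  $\pair_D(p,q)\in\interp{\ov D}$. If $p\in\interp{\ov D}$, then
  $\fst_D(p)\in\interp A$ and $\snd_D(p)\in\interp{B[\fst_D(p)/x]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the definitions and Lemma~\ref{lem:intros}.
\end{proof}

\begin{lemma}\label{lem:prime}
If $A$ and $C$ are normal and $C$ is not a conjunction, then
$\nf(A\Rightarrow C)$ is not a conjunction, and its free variables are those of
$A\Rightarrow C$.
\end{lemma}
\begin{proof}
By induction on $C$. If $C=C_1\Rightarrow C_2$, then $(A\wedge C_1)\Rightarrow C_2$
is normal. If $C=\Pi y{:}C_1.C_2$, then $y\in\FV(C_2)$ and $C_2$ is not a
conjunction, so $\Pi y{:}C_1.\nf(A\Rightarrow C_2)$ is normal by the i.h.
Otherwise $A\Rightarrow C$ is normal.
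\end{proof}

\begin{lemma}\label{lem:main}
Every good decomposition is sound.
\end{lemma}
\begin{proof}
Say that a normal good $D$ is \emph{checked} if $\ov D\in\Tc_i$, $I_D$ maps
$\interp D$ into $\interp{\ov D}$, and $O_D$ maps $\interp{\ov D}$ into $\interp D$.

Let $D=[Qx{:}A.B]$ be good. Then $A$ and $B[c/x]$ are in $\SN$, hence so is $B$,
and so is $\ov D$ by Lemma~\ref{lem:connSN}. The decomposition $D_0=\nf(D)$ is
good, $\interp{D_0}=\interp D$, and $\ov D\re^*\ov{D_0}$. So, by
Lemma~\ref{lem:cast}, \emph{a good decomposition whose normal form is checked
is sound}. It remains to check every normal good $D$. We use the notations of
Definition~\ref{def:unfold}.

\medskip\noindent\emph{Step 1: $D$ is plain.} Either $\ov D$ is normal, or
$D=[A\to B]$ and $A\Rightarrow B$ is normal. Clause 7, respectively clause 6,
gives $\ov D\rhd_i\interp D$. Both $I_D$ and $O_D$ are the identity.

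\medskip\noindent\emph{Step 2: $D=[A\times B]$.} We have $\nf(\ov D)=A\wedge B$,
which is in $\Tc_i$ by Lemma~\ref{lem:conj}. Its sorted factors are
$P_{\rho(1)},\dots,P_{\rho(n)}$. By the same lemma, if $p\in\interp D$ then each
$p_k\in\interp{P_k}$, so $I_D(p)\in\interp{\ov D}$. If $p\in\interp{\ov D}$, then each
$q_k\in\interp{P_k}$, so $O_D(p)\in\interp D$, using also Lemma~\ref{lem:intros}.
It follows that every good decomposition of the form $[A\times B]$, normal or
not, is sound.

\medskip\noindent\emph{Step 3: if $D=[\Pi x{:}A.B_1\wedge B_2]$, then $D_1$ and
$D_2$ are normal and good, and if they are checked, so is $D$.}
Goodness follows from Lemma~\ref{lem:conj}. Suppose that $D_1$ and $D_2$ are
checked. By Step 2, $F$ is sound, and so is $E[q/x]$ for each $q\in\interp A$.
Both $\ov D$ and $\ov F$ reduce to $\ov{D_1}\wedge\ov{D_2}$. Hence $\ov D\in\Tc_i$
and $\interp{\ov D}=\interp{\ov F}$. Also
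$\interp{\ov E[q/x]}=\interp{(B_1\wedge B_2)[q/x]}$.

We now apply Lemma~\ref{lem:rules}. If $p\in\interp D$ and $q\in\interp A$, then
$\fst_{E[q/x]}(p\,q)\in\interp{B_1[q/x]}$. So
$\lam_{D_1}x.\fst_E(p\,x)\in\interp{\ov{D_1}}$. The second component is treated in
the same way, and $I_D(p)\in\interp{\ov F}$. Conversely, if $p\in\interp{\ov F}$ and
$q\in\interp A$, then $\app_{D_1}(\fst_F(p),q)\in\interp{B_1[q/x]}$ and
$\app_{D_2}(\snd_F(p),q)\in\interp{B_2[q/x]}$. Applying $\pair_{E[q/x]}$ to them
gives an element of $\interp{(B_1\wedge B_2)[q/x]}$. So $O_D(p)\in\interp D$ by
Lemma~\ref{lem:intros}.

\medskip\noindent\emph{Step 4: $D=[A\to T]$.} We proceed by induction on the rank
of $T$, for all $A$ at once.
\begin{itemize}
\item Let $T=B_1\wedge B_2$, with $B_1$ its least factor. Then $B_1$ and $B_2$ have
  smaller ranks, and we conclude by the i.h.\ and Step 3.
\item Let $T=B\Rightarrow C$. Then $B,C\in\Tc_i$ and $C$ has a smaller rank. The
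  decomposition $E=[A\times B]$ is sound by Step 2. The decompositions
  $F=[B\to C]$ and $G=[(A\wedge B)\to C]$ are good, and are sound by the i.h. Both
  $\ov D$ and $\ov G$ reduce to $(A\wedge B)\Rightarrow C$. So $\ov D\in\Tc_i$ and
  $\interp{\ov D}=\interp{\ov G}$. Moreover $\interp{\ov E}=\interp{A\wedge B}$ and
  $\interp{\ov F}=\interp T$.

  If $p\in\interp D$ and $r\in\interp{A\wedge B}$, then $p\,\fst_E(r)\in\interp{\ov F}$
  and $\snd_E(r)\in\interp B$. Hence $I_D(p)\in\interp{\ov G}$ by
  Lemma~\ref{lem:rules}. If $p\in\interp{\ov G}$, $r\in\interp A$, and
  $q\in\interp B$, then $\app_G(p,\pair_E(r,q))\in\interp C$. Hence
  $O_D(p)\in\interp D$ by Lemmas~\ref{lem:rules} and~\ref{lem:intros}.
\item Let $T=\Pi y{:}B.C$. As $T$ is normal, $y\in\FV(C)$ and $C$ is not a
  conjunction. So $E=[\Pi y{:}B.C]$ is plain. It is good by clause 7, hence
  sound. For $q\in\interp B$, the type $C[q/y]$ has a smaller rank than $T$. So
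  $F[q/y]=[A\to C[q/y]]$ is sound, by the i.h.\ applied to its normal form. In
  particular $A\Rightarrow C[q/y]$ is in $\Tc_i$, with interpretation
  $\interp{\ov F[q/y]}$. Thus $G=[\Pi y{:}B.A\Rightarrow C]$ is good. Its normal form
  is plain by Lemma~\ref{lem:prime}, so $G$ is sound. As $\ov D\re^*\ov G$, we get
  $\ov D\in\Tc_i$ and $\interp{\ov D}=\interp{\ov G}$.

  Let $r\in\interp A$ and $q\in\interp B$. If $p\in\interp D$, then
  $\app_E(p\,r,q)\in\interp{C[q/y]}$. If $p\in\interp{\ov G}$, then
  $\app_{F[q/y]}(\app_G(p,q),r)\in\interp{C[q/y]}$. By Lemmas~\ref{lem:rules}
  and~\ref{lem:intros}, we get $I_D(p)\in\interp{\ov G}$ in the first case and
  $O_D(p)\in\interp D$ in the second.
\item Otherwise $D$ is plain.
\end{itemize}

\noindent\emph{Step 5: $D=[\Pi x{:}A.B]$.} We proceed by induction on the number of
factors of $B$. If $B$ is a conjunction, use the i.h.\ and Step 3. Otherwise
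use Step 1 if $x\in\FV(B)$, and Step 4 if not.

A decomposition $[\Sigma x{:}A.B]$ is covered by Step 1 or Step 2, so all the cases
have been treated.
\end{proof}

\subsection{Adequacy}

For a term $t$ and a substitution $\sigma$ of closed programs for variables, we
write $t^\sigma$ for $|t|\sigma$.

\begin{definition}[Adequate substitution]
The substitution $\sigma$ is adequate for $\Gamma$ if, for each $(x:A)\in\Gamma$, we
have $A^\sigma\in\bigcup_i\Tc_i$ and $\sigma(x)\in\interp{A^\sigma}$.
\end{definition}

\begin{lemma}[Adequacy]\label{lem:adequacy}
If $\Gamma\vdash t:A$ and $\sigma$ is adequate for $\Gamma$, then
$A^\sigma\in\bigcup_i\Tc_i$ and $t^\sigma\in\interp{A^\sigma}$.
\end{lemma}
\begin{proof}
By induction on the derivation. For a premise $\Gamma\vdash B:\Un_i$, the i.h.\
says that $B^\sigma\in\Tc_i$.
\begin{itemize}
\item The rules for variables, $\Un_i$, $\Nat$, $0$, $\Suc$, $\Id$, and $\refl$, and
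  the rule \rl{cum}, follow directly from Definition~\ref{def:interp}.
\item In \rl{conv}, the programs $A^\sigma$ and $B^\sigma$ are in $\bigcup_i\Tc_i$ by
  the i.h. They have a common reduct by Lemma~\ref{lem:basic}. So
  $\interp{A^\sigma}=\interp{B^\sigma}$.
\item The i.h.\ for the premises of \rl{form} says that
  $[Qx{:}A^\sigma.B^\sigma]$ is good. It is sound by Lemma~\ref{lem:main}. This
  handles \rl{form}. With Lemma~\ref{lem:rules}, it handles the rules for $\lam$,
  $\app$, $\pair$, $\fst$, and $\snd$.
\item For $\rec$, consider the family $\Fc(p)=\interp{P^\sigma[p/x]}$ on
  $\interp\Nat$, and let
  $\Rc=\Pi(\interp\Nat,\ p\mapsto\Pi(\Fc(p),\Fc(\Suc\,p)))$. By the i.h.\ and
  Lemma~\ref{lem:intros}, $u^\sigma\in\Fc(0)$ and
  $\lambda x.\lambda y.v^\sigma\in\Rc$. We show that $\rec(p,q,r)\in\Fc(p)$ for all
  $p\in\interp\Nat$, $q\in\Fc(0)$, and $r\in\Rc$. We use induction on the number of
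  leading $\Suc$ in $\nf(p)$, and then on $\nu(p)+\nu(q)+\nu(r)$.

  If $\rec(p,q,r)$ is normal, then $p$ is inert. So this program is safe. A step
  in an argument is handled by the second i.h. If $p=0$, the head step gives
  $q\in\Fc(0)$. If $p=\Suc\,p'$, then $p'\in\interp\Nat$, and the head step gives
  $r\,p'\,\rec(p',q,r)$, which is in $\Fc(p)$ by the first i.h.
\item For $\Jel$, let $\Rc=\interp{\Id(A^\sigma,a^\sigma,b^\sigma)}$, let
  $\Fc(p)=\interp{P^\sigma[b^\sigma/y,p/e]}$ for $p\in\Rc$, and let
  $\Rc'=\interp{P^\sigma[a^\sigma/y,\refl/e]}$. These are defined by the i.h.,
  which also gives $t^\sigma\in\Rc$ and $u^\sigma\in\Rc'$. We show that
  $\Jel(p,q)\in\Fc(p)$ for all $p\in\Rc$ and $q\in\Rc'$, by induction on
  $\nu(p)+\nu(q)$.

  If $\Jel(p,q)$ is normal, then $p$ is inert. So this program is safe. A step in
  an argument is handled by the i.h. A head step requires $p=\refl$ and gives
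  $q$. Since $\refl\in\Rc$, clause 3 gives $\nf(a^\sigma)=\nf(b^\sigma)$. Hence
  $\Fc(\refl)=\Rc'$, which contains $q$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Strong normalization]\label{thm:SN}
If $\Gamma\vdash t:A$, then $|t|$ is strongly normalizing and has a unique normal
form.
\end{theorem}
\begin{proof}
Let $\sigma$ map every variable to $c$. As $c$ belongs to every candidate,
$\sigma$ is adequate for $\Gamma$, by induction on the length of $\Gamma$ and
Lemma~\ref{lem:adequacy}. So $t^\sigma\in\SN$. By Lemma~\ref{lem:basic},
$|t|\in\SN$, and Corollary~\ref{cor:unique} applies.
\end{proof}

\section{Decidability and Consistency}\label{sec:cons}

\begin{theorem}[Decidability]\label{thm:dec}
On typable terms, $\equiv$ is a decidable equivalence relation. The judgment
$\Gamma\vdash t:A$ is decidable.
\end{theorem}
\begin{proof}
For typable terms, $t\equiv u$ means $\nf(|t|)=\nf(|u|)$, and normal forms are
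computable. This proves the first statement.

For types $A$ and $B$, write $A\preceq B$ if $A\equiv B$, or if $A\equiv\Un_i$ and
$B\equiv\Un_j$ with $i\le j$. This is a decidable preorder. Call $A$ a
\emph{principal type} of $t$ in $\Gamma$ if $A$ is a type in $\Gamma$, and the types
of $t$ are exactly the types $B$ in $\Gamma$ with $A\preceq B$. Given a well-formed
$\Gamma$, we decide whether $t$ is typable, and compute a principal type if it
is, by recursion on $t$.

A derivation for $t$ ends with the rule for its head constructor, followed by
instances of \rl{conv} and \rl{cum}. The premises of this rule, other than
$\vdash\Gamma$, concern immediate subterms of $t$, annotations included. Their
contexts and types can be read on $t$, except for universe levels. We examine
these premises in order, starting with those left implicit in
Table~\ref{tab:typing}. By Remark~\ref{rem:struct}, each context and each
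expected type is well-formed once the preceding premises hold. So each premise
is decided by computing a principal type, and either comparing it with the
expected type or testing whether its normal form is a universe. The type in the
conclusion is determined by $\Gamma$ and $t$, except in \rl{form} and \rl{id}, where
we take the least possible level. It is principal.

To decide $\Gamma\vdash t:A$, apply this procedure to the types of $\Gamma$ in order,
then to $A$, and then to $t$.
\end{proof}

By Remark~\ref{rem:struct}, \OCd is therefore an extension of Martin-L\"of's type
theory, in which laws~\eqref{eq:comm}--\eqref{eq:last} are judgmental equalities.

\begin{theorem}[Introduction property]\label{thm:intro}
If $\vdash t:A$ in the empty context, then $\nf(|t|)$ is an introduction.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:adequacy} and (CR2), $\nf(|t|)\in\interp{|A|}$. If it were
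neutral, it would be inert by (CR1), and would contain $c$. But $|t|$ does not
contain $c$, so neither does its normal form.
\end{proof}

\begin{theorem}[Canonicity and consistency]\label{thm:canon}
In the empty context:
\begin{enumerate}
\item If $\vdash t:\Nat$, then $t\equiv\Suc^k0$ for a unique $k$, computable from $t$.
\item If $\vdash t:\Id(A,a,b)$, then $a\equiv b$ and $t\equiv\refl_A(a)$.
\item If $\Sigma x{:}\Nat.P$ is inhabited, then so is $P[\Suc^k0/x]$ for some $k$.
\item The type $\Id(\Nat,0,\Suc\,0)$ is not inhabited.
\end{enumerate}
\end{theorem}
\begin{proof}
The program $\nf(|t|)$ belongs to the interpretation of the type of $t$ and does
not contain $c$. Statements 1 and 2 thus follow from clauses 2 and 3 of
Definition~\ref{def:interp}. For statement 3, apply statement 1 to the first
projection of an inhabitant, and convert the type of its second projection.
Statement 4 follows from statement 2.
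\end{proof}

\section{Consequences of Commutativity}\label{sec:price}

In \OCd, the result of a computation may depend on whether two closed types have
the same normal form. We now show that the ability to test equality comes from
law~\eqref{eq:comm}, and not from our construction.

In this section, a \emph{theory} is any extension of Martin-L\"of's type theory:
it has the rules of Table~\ref{tab:typing}, and its judgmental equality is a
congruence containing the well-typed instances of the equations of
Definition~\ref{def:conv}. We put $1=\Suc\,0$, $\bot=\Id(\Nat,0,1)$, and
$\neg A=A\to\bot$. Recursion into a universe defines a family
$\mathsf{if}(n,A,B)$, equal to $A$ at $0$ and to $B$ at successors. Transport in
the family $\mathsf{if}(n,\Nat,B)$ proves $\bot\to B$. We put
$A\vee B=\Sigma n{:}\Nat.\mathsf{if}(n,A,B)$, for which the usual rules of
disjunction are derivable. We write pairs without annotations when these are
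clear.

A theory is \emph{consistent} if $\bot$ has no closed inhabitant. It is
\emph{computational} if it is consistent, its judgments are recursively
enumerable, and each closed term of type $\Nat$ is judgmentally equal to a
numeral. We have shown that \OCd is computational.

\begin{theorem}[Decidable equality]\label{thm:deceq}
In a theory with law~\eqref{eq:comm}, for every type $A$ and all $a,b:A$, the
type $\Id(A,a,b)\vee\neg\Id(A,a,b)$ is inhabited.
\end{theorem}
\begin{proof}
For $y:A$, let $F(y,n)=\mathsf{if}(n,\Nat,\Id(A,a,y))$ and
$E(y)=\Sigma n{:}\Nat.F(y,n)$. We have the terms
\[
  \mathit{yes}=(1,\refl_A(a)):E(a)\qquad\text{and}\qquad \mathit{no}(y)=(0,0):E(y).
\]
By commutativity, the term
\[
  t(y)=\fst_{[E(y)\times E(a)]}\big(\pair_{[E(a)\times E(y)]}(\mathit{yes},\mathit{no}(y))\big)
\]
has type $E(y)$. Let $n(y):\Nat$ and $w(y):F(y,n(y))$ be its components. In
$t(a)$ the two annotations coincide. So $t(a)\equiv\mathit{yes}$ and
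$n(a)\equiv1$. The rule for $\Jel$ then gives a term
\[
  h:\Id(A,a,b)\to\Id(\Nat,n(b),1).
\]
By recursion on $m:\Nat$, we build a term of type
\[
  F(b,m)\to\big(\Id(A,a,b)\to\Id(\Nat,m,1)\big)\to\Id(A,a,b)\vee\neg\Id(A,a,b).
\]
When $m$ is $0$, the second argument proves $\neg\Id(A,a,b)$. When $m$ is a
successor, the first argument proves $\Id(A,a,b)$. We take $m=n(b)$, and apply
this term to $w(b)$ and $h$.
\end{proof}

\begin{corollary}\label{cor:uip}
A theory with law~\eqref{eq:comm} proves that any two elements of $\Id(A,a,b)$
are propositionally equal.
\end{corollary}
\begin{proof}
By Hedberg's theorem~\cite{Hedberg}, this holds for every type $A$ with a
decidable equality.
\end{proof}

Let $H_j$ be the set of Turing machines that halt on the empty input with
output $j$. We use the classical fact that no decidable set contains one of
$H_0$ and $H_1$ while being disjoint from the other.

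\begin{theorem}[Failure of function extensionality]\label{thm:funext}
In a computational theory with law~\eqref{eq:comm}, there are closed terms
$f,g:\Nat\to\Nat$ for which the theory proves both
$\Pi n{:}\Nat.\Id(\Nat,f(n),g(n))$ and $\neg\Id(\Nat\to\Nat,f,g)$.
\end{theorem}
\begin{proof}
Let $g$ be the constant function $0$. For a machine $e$, let $f_e$ be the
primitive recursive function whose value at $n$ is $1$ if $e$ halts with output
$0$ within $n$ steps, and is $0$ otherwise. Theorem~\ref{thm:deceq} gives,
uniformly in $e$, a closed term $d_e$ deciding the equality of $f_e$ and $g$. By
enumerating judgments, we find a numeral $k_e$ equal to its first component. The
second component proves that $f_e$ and $g$ are equal if $k_e=0$, and that they
are not equal otherwise. The set $K=\{e\mid k_e=0\}$ is decidable.

If $e\in H_0$, then $f_e(n)\equiv1$ for some numeral $n$, so $e\notin K$ by
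consistency. Therefore $K$ does not contain $H_1$. Take $e\in H_1\setminus K$.
The theory proves that $f_e$ and $g$ are not equal. Since $e$ halts with output
$1$, Heyting arithmetic proves that $f_e(n)=0$ for all $n$, and so does the
theory.
\end{proof}

A theory has \emph{isomorphism reflection} if, in every context, two types
$X,Y:\Un_i$ are judgmentally equal whenever there are functions $X\to Y$ and
$Y\to X$ that are provably pointwise inverse.

\begin{theorem}[Isomorphism reflection]\label{thm:reflection}
A theory with isomorphism reflection proves $A\vee\neg A$ for every type $A$. In
particular, it is not computational.
\end{theorem}
\begin{proof}
Law~\eqref{eq:comm} is an instance of isomorphism reflection, so
Theorem~\ref{thm:deceq} and Corollary~\ref{cor:uip} apply. Given $A:\Un_i$, let
\[
  X=\Sigma n{:}\Nat.\mathsf{if}(n,\Id(\Nat,0,0),A)\qquad Y=\Nat\times A.
\]
Under a hypothesis $a:A$, we use the decidable equality of $A$ to define
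$f:X\to Y$ and $g:Y\to X$ by
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
  f(0,e)=(0,a) & g(0,a)=(0,\refl_\Nat(0))\\
  f(\Suc\,n,a)=(\Suc\,n,a) & g(\Suc\,n,a)=(\Suc\,n,a)\\
  f(\Suc\,n,b)=(n,b) & g(n,b)=(\Suc\,n,b) & \text{for $b$ not equal to $a$.}
\end{array}
\]
These functions are provably inverse, by case analysis and
Corollary~\ref{cor:uip}. So reflexivity gives a term of type
$A\to\Id(\Un_i,X,Y)$.

Neither $X$ nor $Y$ depends on $a$, so we can decide $\Id(\Un_i,X,Y)$ without
this hypothesis. If it is refuted, we get $\neg A$. If it holds, we transport
$(0,\refl_\Nat(0))$ from $X$ to $Y$, and the second component is an element
of~$A$.

Suppose that the theory were computational, and let $A_e$ express that
$e\in H_0$. This type is provable for $e\in H_0$ and refutable for $e\in H_1$. So
evaluating the first component of the proof of $A_e\vee\neg A_e$ would separate
$H_0$ from $H_1$.
\end{proof}

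Since $A$ is an arbitrary type, this form of excluded middle is a principle of
global choice: it selects an element in every type that is not empty. The use of
choice in the cardinal model is thus reflected in the theory itself.

\section{Conclusion}

The laws of \OC, and the two quantifier laws of its polymorphic extension, can be
made judgmental in Martin-L\"of's type theory while keeping normalization,
decidable type checking, and canonicity. Commutativity does not require
non-determinism. What it does require is a decidable equality at every type.
This rules out function extensionality in a theory that computes, and it turns
the identification of all provably isomorphic types into a classical principle.

Between the six laws and full isomorphism reflection lie isomorphisms that we
have not treated: the exchange of two quantifiers whose variables both occur,
the laws of the unit type, and the forms of associativity, currying, and
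distributivity that involve a dependent sum. We do not know whether all of them
can be added to commutativity with a decidable conversion. Our normalization
proof also depends on the predicativity of the universes, and does not apply to
impredicative systems.

\begin{thebibliography}{99}

\bibitem{Allen}
S.~F. Allen.
A non-type-theoretic definition of Martin-L\"of's types.
In \emph{LICS}, 1987.

\bibitem{BB}
B.~Barras and B.~Bernardo.
The implicit calculus of constructions as a programming language with dependent
types. In \emph{FoSSaCS}, 2008.

\bibitem{Bauer}
A.~Bauer.
On isomorphism invariance and isomorphism reflection in type theory.
Invited talk, \emph{TYPES}, 2023.

\bibitem{BELS}
A.~B. Booij, M.~H. Escard\'o, P.~L. Lumsdaine, and M.~Shulman.
Parametricity, automorphisms of the universe, and excluded middle.
arXiv:1701.05617, 2017.

\bibitem{BDL}
K.~B. Bruce, R.~Di~Cosmo, and G.~Longo.
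Provable isomorphisms of types.
\emph{Mathematical Structures in Computer Science}, 2(2):231--247, 1992.

\bibitem{Church}
A.~Church.
\emph{The Calculi of Lambda-Conversion}.
Princeton University Press, 1941.

\bibitem{DD19}
A.~D\'iaz-Caro and G.~Dowek.
Proof normalisation in a logic identifying isomorphic propositions.
In \emph{FSCD}, 2019. arXiv:1501.06125.

\bibitem{DD23}
A.~D\'iaz-Caro and G.~Dowek.
Extensional proofs in a propositional logic modulo isomorphisms.
\emph{Theoretical Computer Science}, 2023. arXiv:2002.03762.

\bibitem{GLT}
J.-Y. Girard, Y.~Lafont, and P.~Taylor.
\emph{Proofs and Types}.
Cambridge University Press, 1989.

\bibitem{Hedberg}
M.~Hedberg.
A coherence theorem for Martin-L\"of's type theory.
\emph{Journal of Functional Programming}, 8(4):413--436, 1998.

\bibitem{Klop}
J.~W. Klop.
\emph{Combinatory Reduction Systems}.
PhD thesis, Utrecht University, 1980.

\bibitem{ML}
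P.~Martin-L\"of.
\emph{Intuitionistic Type Theory}.
Bibliopolis, 1984.

\bibitem{Pedrot}
P.-M. P\'edrot.
``Upon this quote I will build my Church thesis''.
In \emph{LICS}, 2024.

\bibitem{PT}
L.~Pujet and N.~Tabareau.
Observational equality meets CIC.
In \emph{ESOP}, 2024.

\bibitem{SSM}
A.~S\'ettimo, C.~Sottile, and C.~Manzino.
A formalization of System I with type Top in Agda.
arXiv:2603.23652, 2026.

\bibitem{Soloviev}
S.~V. Solov'ev.
The category of finite sets and Cartesian closed categories.
\emph{Journal of Soviet Mathematics}, 22(3):1387--1400, 1983.

\bibitem{PSI}
C.~F. Sottile, A.~D\'iaz-Caro, and P.~E. Mart\'inez~L\'opez.
Polymorphic System I.
In \emph{IFL}, 2020. arXiv:2101.03215.

\bibitem{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem{Winterhalter}
T.~Winterhalter.
\emph{Formalisation and Meta-Theory of Type Theory}.
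PhD thesis, Universit\'e de Nantes, 2020.

\end{thebibliography}

\end{document}
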